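\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\tau_\partial}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of uniform convergence to quasi-stationarity for one-dimensional diffusions with killing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short, self-contained proof of a theorem of Champagnat and Villemonais on diffusions with killing on $[0,\infty)$: under either of two criteria, the law of the process conditioned on survival converges exponentially fast in total variation, uniformly in the initial law. The proof rests on a first moment bound for Brownian local time, which controls the elapsed time and the killing together. It covers both criteria at once and does not use their additional hypotheses on the killing near $0$. The hypothesis that remains is also necessary, and an example shows that it can fail.
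\end{abstract}

\noindent\textit{Keywords:} one-dimensional diffusion; killing measure; quasi-stationary distribution; local time; Doeblin condition.

\medskip\noindent\textit{2020 Mathematics Subject Classification.} Primary: 60J60. Secondary: 60J55; 37A25; 60B10.

\section{Introduction}
\label{sec:intro}

This article is concerned with a diffusion $X$ on $[0,\infty)$, on natural scale, with arbitrary speed measure $m$ and killing measure $k$. The process lives until the time $\td$ at which it reaches $0$ or is killed, and stays at $\partial=0$ afterwards.

A probability measure $\alpha$ on $(0,\infty)$ is a \emph{quasi-stationary distribution} if $\PP_\alpha(X_t\in\cdot\mid t<\td)=\alpha$ for every $t\geq0$. The property we want to establish is the existence of such an $\alpha$ and of constants $C,\gamma>0$ for which
\begin{equation}
\label{eq:cv}
\left\|\PP_\mu(X_t\in\cdot\mid t<\td)-\alpha\right\|_{TV}\leq Ce^{-\gamma t},\quad\forall t\geq0,
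\end{equation}
for every probability measure $\mu$ on $[0,\infty)$ with $\mu(\{0\})<1$. Here $\|\pi\|_{TV}=\sup_{|f|\leq1}|\pi(f)|$.

Convergence of conditional laws from a fixed initial law was studied by spectral methods in~\cite{SE07,KS12,HK19}. The uniform estimate~\eqref{eq:cv} is due to Champagnat and Villemonais, who characterized it for $k=0$ in~\cite{CV18} and proved it with killing in~\cite[Thm.\,3.1]{CV17}, under either of two conditions (C) and (C'). The proof in~\cite{CV17} checks the general criterion of~\cite{CV16}. It uses the Ray--Knight theorem, an integral test of Pitman and Yor, a separate analysis near $0$ for each condition, and a renewal argument based on exponential moments. Two of its estimates are imported from~\cite{CV18}.

We know of no other proof of that theorem in its full generality. The later Lyapunov criteria~\cite{CV23,BCGM22,CG20} do not by themselves give uniformity near $0$ (see~\cite[Rk.\,10]{CV23}). Those of~\cite{CCV18} require two-sided kernel estimates or gradient estimates. The spectral argument of~\cite{HZ22} concerns regular coefficients and $k=0$ (see also Example~2 below).

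Our proof starts from one observation. Conditionally on reaching a level $a$ before $0$, Brownian motion accumulates on the way a mean local time of at most $2y$ at each level $y$, whatever $a$ and the starting point $x$. Markov's inequality then gives constants $s_0,c>0$ such that
\begin{equation*}
\PP_x(X\text{ reaches }a\text{ alive by time }s_0)\geq c\left(1\wedge\frac xa\right),\quad\forall x,a>0.
\end{equation*}
This inequality deals at once with the escape from $0$, the descent from infinity and the killing. Three short steps lead from it to~\eqref{eq:cv}, and no result on quasi-stationary distributions is used.

Section~\ref{sec:construction} fixes the notation and lists the textbook facts we need. The theorem is stated in Section~\ref{sec:results}. Section~\ref{sec:examples}, on which the proof does not depend, gives two examples and credits the ideas we borrow. The whole proof is in Sections~\ref{sec:hitting} and~\ref{sec:proof}.

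\section{Diffusions with absorption and killing}
\label{sec:construction}

We use the construction of~\cite[Sec.\,2]{CV17}. Let $m$ and $k$ be locally finite positive measures on $(0,\infty)$, with $m$ charging every non-empty open set. Under $\PP_x$, $x>0$, let $B$ be a Brownian motion started from $x$ and $\cE$ an independent exponential variable of mean $1$. We write $H_a$ for the hitting time of $a$ by $B$, $L^y_s$ for its local time (occupation density) at level $y$, and
$$
L_s(\pi)=\int_0^\infty L^y_s\,\pi(dy)
$$
for a measure $\pi$ on $(0,\infty)$. On $[0,H_0)$, the functions $s\mapsto L_s(m)$ and $s\mapsto L_s(k)$ are finite and continuous, and the first one is strictly increasing. Let $\sigma$ be its inverse, and set
$$
\tT_0=L_{H_0}(m),\qquad
\tau_\kappa=\inf\{t<\tT_0:L_{\sigma_t}(k)\geq\cE\},\qquad
\td=\tT_0\wedge\tau_\kappa,
$$
with $\inf\emptyset=\infty$. Thus $\tT_0$ is the absorption time of the diffusion without killing. The diffusion with killing is $X_t=B_{\sigma_t}$ for $t<\td$, and $X_t=0$ for $t\geq\td$. Under $\PP_0$ we have $X\equiv0$ and $\td=0$.

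The process $X$ is right-continuous and strong Markov~\cite{IM74}, and it is continuous and positive on $[0,\td)$. We will also use the gambler's ruin formula and the Green function of the half-line~\cite{RY99}:
\begin{equation}
\label{eq:BM}
\PP_x(H_a<H_0)=1\wedge\frac xa,\qquad \EE_x\big(L^y_{H_0}\big)=2(x\wedge y),\qquad\forall x,y,a>0.
\end{equation}

\section{Quasi-stationary behavior of diffusions with killing}
\label{sec:results}

\subsection{Uniform exponential convergence}

As in~\cite{CV17}, we work with an entrance boundary at $\infty$ and a regular or exit boundary at $0$, that is,
\begin{equation}
\label{eq:I}
I:=\int_0^\infty y\,(m(dy)+k(dy))<\infty.
\end{equation}

\medskip\noindent\textbf{Condition (H)} Property~\eqref{eq:I} holds and, for some $t_1,A>0$,
\begin{equation}
\label{eq:H}
\PP_x(t_1<\td)\leq Ax,\quad\forall x>0.
\end{equation}

\begin{thm}
\label{thm:main}
Under Condition \textup{(H)}, there are a probability measure $\alpha$ on $(0,\infty)$ and constants $C,\gamma>0$ such that~\eqref{eq:cv} holds for every initial law $\mu$ on $[0,\infty)$ with $\mu(\{0\})<1$. The measure $\alpha$ is determined by this property, and it is the only quasi-stationary distribution of $X$.

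Conversely, \eqref{eq:I} and~\eqref{eq:cv} imply \textup{(H)}.
\end{thm}

For $k=0$, this equivalence is contained in~\cite[Thm.\,4.1]{CV18}.

\subsection{On the conditions of Champagnat and Villemonais}

Conditions (C) and (C') of~\cite{CV17} both require~\eqref{eq:I} and, for some $t_1,A>0$,
\begin{equation}
\label{eq:B}
\PP_x(t_1<\tT_0)\leq Ax,\quad\forall x>0.
\end{equation}
In addition, (C) requires $\PP_x(\tau_\kappa<\tT_0)\leq Ax$ for all $x>0$, while (C') requires $k$ to have a bounded density with respect to $m$ near $0$. Since $\td\leq\tT_0$, \eqref{eq:B} implies~\eqref{eq:H}. We therefore recover the main theorem of~\cite{CV17} without using either additional requirement.

\begin{cor}[{\cite[Thm.\,3.1]{CV17}}]
If \textup{(C)} or \textup{(C')} holds, then $X$ has a unique quasi-stationary distribution $\alpha$, and it satisfies~\eqref{eq:cv}.
\end{cor}

\section{Examples and comparison with earlier proofs}
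\label{sec:examples}

\subsection{On the scope of Condition (H)}

\noindent\textbf{Example 1.} Condition (H) can hold when (C) and (C') both fail. Take $m(dy)=e^{-y}dy$ and $k(dy)=y^{-\beta}m(dy)$ with $1\leq\beta<2$. Then $I<\infty$ and $\PP_x(1<\td)\leq\EE_x(\tT_0)\leq2x$, so (H) holds. Clearly (C') does not.

To examine (C), let $q(x)=\EE_x(e^{-L_{H_0}(k)})$. Jensen's inequality gives $q\geq e^{-2I}$, and by the Markov property and~\eqref{eq:BM},
\begin{align*}
\PP_x(\tau_\kappa<\tT_0)=1-q(x)&=\EE_x\int_0^{H_0}e^{-(L_{H_0}(k)-L_s(k))}\,dL_s(k)\\
&=2\int_0^\infty(x\wedge y)\,q(y)\,k(dy).
\end{align*}
As $k$ has infinite mass, this is not $O(x)$ when $x\to0$, so (C) fails.\footnote{For $\beta=1$ this disagrees with Prop.\,3.5 in the arXiv version of~\cite{CV17}, whose proof applies the branching property at a random time common to both subpopulations. The convergence results deduced from that proposition remain true by Theorem~\ref{thm:main}.}

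\bigskip\noindent\textbf{Example 2.} Property~\eqref{eq:I} alone does not imply~\eqref{eq:cv}. For $n\geq1$, let $p_n>0$ be the probability that a Brownian motion started from $1$ stays in $(1/2,2)$ during $[0,n^5]$, and let $x_n=p_n/n$. Let $\varphi\geq0$ be smooth, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/2,2]$. Take $k=0$ and $m(dy)=\rho(y)\,dy$, where
$$
\rho(y)=\frac1{(2+y)^2\log^2(2+y)}+\sum_{n\geq1}\frac{\varphi(y/x_n)}{n^4x_n^2}.
$$
The sum is locally finite on $(0,\infty)$, and $I<\infty$. By scaling, with $\PP_{x_n}$-probability $p_n$, the path of $B$ stays in $(x_n/2,2x_n)$ during $[0,n^5x_n^2]$. On this event $\td=\int_0^{H_0}\rho(B_s)\,ds>n$. Hence $\PP_{x_n}(n<\td)\geq nx_n$ for all $n$. So~\eqref{eq:H} fails for every $t_1$ and $A$, and~\eqref{eq:cv} fails by Theorem~\ref{thm:main}.

This gives a negative answer to a question in~\cite[Sec.\,1]{CV18} and~\cite[Rk.\,10]{CV23}. Moreover, $x\mapsto\int_0^x\sqrt{\rho(y)}\,dy$ is a homeomorphism of $[0,\infty)$ which turns $X$ into a Brownian motion with a drift that is smooth on $(0,\infty)$. The implication (i)$\Rightarrow$(iii) of~\cite[Thm.\,1.1]{HZ22}, which asserts~\eqref{eq:cv} for such processes from the nature of the boundaries alone, therefore needs a further hypothesis.

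\subsection{On the method of proof}

The general plan, a minorization and a comparison of survival probabilities followed by a contraction, is that of~\cite{CV16}. Steps~1 and~2 of Section~\ref{sec:proof} correspond to their assumptions (A1) and (A2). Step~3 is their contraction, written as the classical nested intervals argument of Markov and Doeblin.

Proposition~\ref{prop:hit} replaces three parts of~\cite{CV17}: Section~5, on coming down from infinity, and the two versions of the escape from $0$ in Sections~6.1 and~6.2. The idea of matching~\eqref{eq:H} with a linear lower bound on a hitting probability, obtained from a Green formula, appears in~\cite[Sec.\,3]{CCV18} for a speed measure that is finite near the boundary. The difference here is that we condition on success before taking the first moment. Near $0$ this amounts to using the well-known Green function of the three-dimensional Bessel process, and it produces exactly the weight $y$ of~\eqref{eq:I}.

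Step~1 uses the classical crossing of two independent paths, as in~\cite{CV17}, but it now applies directly to all starting points. Inequality~\eqref{eq:harnack} is of a type used in~\cite{CV17,CG20}. In Step~2, the exponential moments and the renewal argument of~\cite{CV17} are replaced by a first moment and a linear recursion for a ratio. Such recursions come from the Lyapunov approach of~\cite{CV23,BCGM22}; see also the proof of~\cite[Thm.\,1.1]{CG20}.

\section{On hitting times before killing}
\label{sec:hitting}

For $a,R>0$, let $T_a=\inf\{t\geq0:X_t=a\}$ and $S_R=\inf\{t\geq0:X_t\leq R\}$. Note that $T_a<\infty$ implies $T_a<\td$.

\begin{prop}
\label{prop:hit}
Assume~\eqref{eq:I}, and set $s_0=4I$ and $c=e^{-s_0}/2$. For all $x,a,R>0$,
\begin{align}
\PP_x(T_a\leq s_0)&\geq c\left(1\wedge\frac xa\right),\label{eq:hit}\\
\EE_x(S_R)&\leq2\int_{[R,\infty)}y\,m(dy).\label{eq:down}
\end{align}
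\end{prop}

\begin{proof}
Let $G=\{H_a<H_0\}$, $H=H_a\wedge H_0$ and $h(z)=1\wedge(z/a)$. By~\eqref{eq:BM}, $h(B_{s\wedge H})$ is a bounded martingale with terminal value $\one_G$. Integrating by parts, and using that $dL^y_s$ is carried by $\{s:B_s=y\}$, we get
$$
\EE_x\big(L^y_H\one_G\big)=\EE_x\int_0^Hh(B_s)\,dL^y_s=h(y)\,\EE_x\big(L^y_H\big)\leq2(x\wedge y)h(y)\leq2y\,h(x).
$$
The last inequality holds for $y\leq x$ because $h$ is non-decreasing, and for $y>x$ because $h(z)/z$ is non-increasing. Since $\PP_x(G)=h(x)$, integration against $m+k$ yields
$$
\EE_x\big(L_{H_a}(m+k)\mid G\big)\leq2I.
$$
By Markov's inequality and the independence of $\cE$, the event $G\cap\{L_{H_a}(m+k)\leq s_0<\cE\}$ has probability at least $h(x)e^{-s_0}/2$. On this event, $X$ is alive and equal to $a$ at time $L_{H_a}(m)\leq s_0$. This proves~\eqref{eq:hit}.

If $x\leq R$, then $S_R=0$. If $x>R$, then $S_R\leq L_{H_R}(m)$, where $L^y_{H_R}$ vanishes for $y<R$ and has mean at most $2y$ by~\eqref{eq:BM}. This proves~\eqref{eq:down}.
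\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Functions below are bounded and measurable on $(0,\infty)$, and are given the value $0$ at $0$. We write
$$
P_tf(x)=\EE_x\big(f(X_t)\one_{t<\td}\big),\qquad u_t(x)=\PP_x(t<\td),\qquad w(x)=1\wedge x.
$$
The strong Markov property at $T_a$ and~\eqref{eq:hit} give
\begin{equation}
\label{eq:harnack}
u_t(x)\geq\PP_x(T_a<\infty)\,u_t(a)\geq c\left(1\wedge\frac xa\right)u_t(a),\quad\forall x,a>0,\ t\geq0.
\end{equation}
For some small $t>0$ we have $u_t(1)>0$, so $u_t$ is positive on $(0,\infty)$. By induction so is $u_{(n+1)t}=P_tu_{nt}$. Hence all the conditional laws in~\eqref{eq:cv} are well defined.

\subsection{Proof that Condition (H) implies (\ref{eq:cv})}

We may assume that $A\geq1$. Set $t_0=t_1\vee2s_0$, $P=P_{t_0}$ and $v_n=u_{nt_0}=P^n1$. Then~\eqref{eq:H} gives $v_1\leq Aw$.

\medskip\noindent\textit{Step 1: a minorization by crossing of paths.}\\
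We construct a non-zero measure $\nu$ on $(0,\infty)$, of mass at most $1$, such that
\begin{equation}
\label{eq:minor}
Pf\geq\nu(f)\,w,\quad\forall f\geq0.
\end{equation}
Let $X$ start from $x>0$, and let $Y$ be an independent copy of the process started from $1$. Since $u_{t_0}(1)>0$ and $Y$ is continuous and positive while alive, we can fix $0<a<1<b$, not depending on $x$, such that the event
$$
F=\{a<Y_t<b\text{ for all }t\leq t_0\}
$$
has positive probability. Let $F'$ be the event that $X$ visits both $a$ and $b$ by time $t_0$. By the strong Markov property and~\eqref{eq:hit},
$$
\PP(F')\geq\PP_x(T_b\leq s_0)\,\PP_b(T_a\leq s_0)\geq c^2w(x)/b.
$$
On $F\cap F'$, the difference $X-Y$ is continuous on $[0,T_a\vee T_b]$, negative at $T_a$ and positive at $T_b$. On this event, the meeting time $\theta=\inf\{t\geq0:X_t=Y_t\}$ is therefore at most $t_0$.

When either path is frozen, $\theta$ is a stopping time for the other, and $X_\theta=Y_\theta$ on $\{\theta<\infty\}$ by right-continuity. The strong Markov property thus shows that $f(X_{t_0})\one_{\theta\leq t_0}$ and $f(Y_{t_0})\one_{\theta\leq t_0}$ have the same mean, namely $\EE(P_{t_0-\theta}f(X_\theta)\one_{\theta\leq t_0})$. By independence, for $f\geq0$,
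$$
Pf(x)\geq\EE\big(f(Y_{t_0})\one_{\theta\leq t_0}\big)\geq\PP(F')\,\EE\big(f(Y_{t_0})\one_F\big).
$$
This proves~\eqref{eq:minor} with $\nu(f)=c^2b^{-1}\EE(f(Y_{t_0})\one_F)$.

\medskip\noindent\textit{Step 2: comparison of survival probabilities.}\\
We show that there is a constant $D>1$ such that
\begin{equation}
\label{eq:ratio}
r_n:=\frac{\|v_n\|_\infty}{\nu(v_n)}\leq D,\quad\forall n\geq0.
\end{equation}
Let $\lambda=\nu(w)\in(0,1]$. By~\eqref{eq:down} and Markov's inequality, we can fix $R\geq1$ such that $\PP_x(S_R>t_0)\leq\lambda/2$ for all $x>0$. For $0<z\leq R$, \eqref{eq:harnack} gives $v_n\geq(c/R)\,v_n(z)\,w$, and hence $\nu(v_n)\geq(c\lambda/R)\,v_n(z)$.

To survive until time $(n+1)t_0$, the process must survive for a further time $nt_0$ after $t_0\wedge S_R$. The strong Markov property at that time yields
$$
v_{n+1}(x)\leq\PP_x(S_R>t_0)\|v_n\|_\infty+\sup_{0<z\leq R}v_n(z)\leq\frac\lambda2\|v_n\|_\infty+\frac R{c\lambda}\,\nu(v_n).
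$$
On the other hand, $\nu(v_{n+1})\geq\lambda\,\nu(v_n)$ by~\eqref{eq:minor}. Dividing, we obtain $r_{n+1}\leq(r_n+D)/2$ with $D=2R/(c\lambda^2)$. Since $r_0\leq1/\lambda\leq D$, \eqref{eq:ratio} follows by induction.

\medskip\noindent\textit{Step 3: nested intervals.}\\
By~\eqref{eq:ratio}, $v_{n+1}=Pv_n\leq\|v_n\|_\infty v_1\leq AD\,\nu(v_n)\,w$. Set $\delta=1/(AD)\in(0,1)$. Then~\eqref{eq:minor} implies
\begin{equation}
\label{eq:doeblin}
Pg\geq\delta\,\frac{\nu(g)}{\nu(v_n)}\,v_{n+1},\quad\forall g\geq0,\ n\geq0.
\end{equation}
Fix $f$ with $0\leq f\leq1$, and let $a_n$ and $b_n$ be the infimum and the supremum of $P^nf/v_n$ on $(0,\infty)$. Apply~\eqref{eq:doeblin} to the non-negative functions $g=P^nf-a_nv_n$ and $g'=b_nv_n-P^nf$, and divide by $v_{n+1}$:
$$
a_{n+1}-a_n\geq\delta\,\frac{\nu(g)}{\nu(v_n)},\qquad b_n-b_{n+1}\geq\delta\,\frac{\nu(g')}{\nu(v_n)}.
$$
The right-hand sides are non-negative and add up to $\delta(b_n-a_n)$. Hence the intervals $[a_n,b_n]$ are nested and $b_n-a_n\leq(1-\delta)^n$.

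For an initial law $\mu$ with $\mu(\{0\})<1$, write $\mu_t=\PP_\mu(X_t\in\cdot\mid t<\td)$. If $t\geq nt_0$, integrating $a_nv_n\leq P^nf\leq b_nv_n$ against $\mu P_{t-nt_0}$ shows that $\mu_t(f)\in[a_n,b_n]$. So, for any two such laws $\mu$ and $\mu'$,
$$
\|\mu_t-\mu'_{t'}\|_{TV}\leq2(1-\delta)^n,\quad\forall t,t'\geq nt_0.
$$
By completeness, $\mu_t$ converges in total variation to a probability measure $\alpha$ on $(0,\infty)$ which does not depend on $\mu$, and
$$
\|\mu_t-\alpha\|_{TV}\leq2(1-\delta)^{\lfloor t/t_0\rfloor},\quad\forall t\geq0.
$$
This is~\eqref{eq:cv}, with $C=2/(1-\delta)$ and $\gamma=-t_0^{-1}\log(1-\delta)$, and it determines $\alpha$.

Letting $t\to\infty$ in $\mu_{t+s}(f)=\mu_t(P_sf)/\mu_t(u_s)$ gives $\alpha(f)=\alpha(P_sf)/\alpha(u_s)$, so $\alpha$ is quasi-stationary. Any quasi-stationary distribution $\mu$ satisfies $\mu=\mu_t\to\alpha$, so it equals $\alpha$.

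\subsection{Proof of the converse}

Assume~\eqref{eq:I} and~\eqref{eq:cv}, and choose $a>0$ with $\alpha([a,\infty))>1/2$. For $t_1$ large enough, $\PP_x(X_{t_1}\geq a\mid t_1<\td)\geq1/2$ for all $x>0$. Hence, by~\eqref{eq:BM},
$$
\PP_x(t_1<\td)\leq2\,\PP_x(X_{t_1}\geq a)\leq2\,\PP_x(H_a<H_0)\leq2x/a,
$$
which is~\eqref{eq:H}.\qed

\bigskip\noindent{\small Numbered statements and sections of the cited articles refer to their arXiv versions.}

\begin{thebibliography}{99}

\bibitem{BCGM22}
V.~Bansaye, B.~Cloez, P.~Gabriel and A.~Marguet.
A non-conservative Harris ergodic theorem.
\emph{J. Lond. Math. Soc.} 106, 2022.

\bibitem{CCV18}
N.~Champagnat, K.~A. Coulibaly-Pasquier and D.~Villemonais.
Criteria for exponential convergence to quasi-stationary distributions and applications to multi-dimensional diffusions.
\emph{S\'eminaire de Probabilit\'es XLIX}, Springer, 2018. arXiv:1603.07909.

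\bibitem{CV16}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution and $Q$-process.
\emph{Probab. Theory Related Fields} 164:243--283, 2016. arXiv:1404.1349.

\bibitem{CV17}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution for absorbed one-dimensional diffusions with killing.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 14:177--199, 2017. arXiv:1510.05794.

\bibitem{CV18}
N.~Champagnat and D.~Villemonais.
Uniform convergence of conditional distributions for absorbed one-dimensional diffusions.
\emph{Adv. in Appl. Probab.} 50, 2018. arXiv:1506.02385.

\bibitem{CV23}
N.~Champagnat and D.~Villemonais.
General criteria for the study of quasi-stationarity.
\emph{Electron. J. Probab.} 28:1--84, 2023. arXiv:1712.08092.

\bibitem{CG20}
B.~Cloez and P.~Gabriel.
On an irreducibility type condition for the ergodicity of nonconservative semigroups.
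\emph{C. R. Math. Acad. Sci. Paris} 358, 2020. arXiv:1909.07363.

\bibitem{HZ22}
G.~He and H.~Zhang.
Uniform convergence of conditional distributions for one-dimensional diffusion processes.
arXiv:2208.08911.

\bibitem{HK19}
A.~Hening and M.~Kolb.
Quasistationary distributions for one-dimensional diffusions with singular boundary points.
\emph{Stochastic Process. Appl.} 129, 2019. arXiv:1409.2387.

\bibitem{IM74}
K.~It\^o and H.~P. McKean.
\emph{Diffusion Processes and their Sample Paths}.
Springer, 1974.

\bibitem{KS12}
M.~Kolb and D.~Steinsaltz.
Quasilimiting behavior for one-dimensional diffusions with killing.
\emph{Ann. Probab.} 40:162--212, 2012.

\bibitem{RY99}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Third edition, Springer, 1999.

\bibitem{SE07}
D.~Steinsaltz and S.~N. Evans.
Quasistationary distributions for one-dimensional diffusions with killing.
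\emph{Trans. Amer. Math. Soc.} 359:1285--1324, 2007.

\end{thebibliography}

\end{document}
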